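\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Huge\bf Illuminating Convex Bodies by Flats}

\vspace{0.6cm}
\centerline{\begin{minipage}{12.5cm}
{\bf Abstract.} In 1994, K. Bezdek conjectured that no $n$-dimensional convex body is harder to illuminate by flats of a given dimension than the cube. For codimension $k\le n/2$ this says that two flats always suffice, which he proved for $k\le 2$. We show that the largest number of flats required has a threshold at codimension of order $\sqrt n$. In high dimensions it is at most $10k+1$ for $k\le\sqrt n/10$, and it is $2^{\Theta(k)}$ for $k\ge 500\sqrt n$. Thus the conjecture fails whenever $500\sqrt n\le k\le n/2$. On the other hand, we prove it for all convex bodies when $k\le\exp(c\sqrt{\log n})$.
\end{minipage}}

\vspace{0.6cm}
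\noindent
{\LARGE\bf 1. Introduction}

\bigskip\noindent
Let $K$ be a convex body in $\mathbb{E}^n$. A point ${\bf p}\notin K$ {\it illuminates} a boundary point ${\bf x}$ of $K$ if
$${\bf x}+t({\bf x}-{\bf p})\in{\rm int}(K)$$
for some $t>0$. In 1960, V. G. Boltyanski \cite{Bol} and H. Hadwiger \cite{Had} asked how many light sources are needed for the whole boundary. The expected answer is at most $2^n$, the value for the cube. For a long time all general upper bounds had exponential rate close to $4$. In 2026, Y. Gorodzha \cite{Gor} obtained the correct rate $2$.

In 1994, K. Bezdek \cite{Bez} studied light sources of higher dimension. A {\it flat}, that is, an affine subspace, which is disjoint from $K$ illuminates ${\bf x}$ if one of its points does. For $0\le l\le n-1$, the {\it $l$-dimensional illumination number} $I_l(K)$ is the least number of such $l$-dimensional flats which together illuminate every boundary point. He showed that it also equals the least number of translates of open circumscribed cylinders, with $l$-dimensional generators, needed to cover $K$. Writing $C^n$ for the cube, he formulated the following statement.

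\bigskip\noindent
{\bf Generalized illumination conjecture.} {\it If $K$ is a convex body in $\mathbb{E}^n$ and $0\le l\le n-1$, then}
$$I_l(K)\le I_l(C^n).$$

\medskip
In the same paper he confirmed the conjecture for zonoids. He also proved that $I_l(K)\ge 2$ in all cases, that
$$I_{n-1}(K)=I_{n-2}(K)=2$$
for $n\ge3$, and that
$$I_l(C^n)=2,\qquad \lfloor n/2\rfloor\le l\le n-1.\eqno(1.1)$$
For smaller $l$ the numbers $I_l(C^n)$ are related to codes. In 1993, K. Bezdek, Gy. Kiss and M. Mollard \cite{BKM} found $I_1(C^n)=2^n/(n+1)$ when $n+1$ is a power of two. In 1999, Gy. Kiss \cite{Kiss} bounded $I_l(C^n)$ by the size of a smallest binary code of length $n$ and covering radius $l$. An account of these results is given in \cite[Section 3.1]{BK}. We know of no earlier proof of the conjecture for arbitrary bodies in any codimension larger than two.

It is convenient to work with the codimension. For $1\le k\le n$, put
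$$h(n,k)=\max_K I_{n-k}(K),$$
where $K$ runs over the convex bodies in $\mathbb{E}^n$. By (1.1), the conjecture predicts $h(n,k)=2$ for all $k\le n/2$. Our first theorem shows that $h(n,k)$ passes from at most linear to exponential size when $k$ has order $\sqrt n$.

\bigskip\noindent
{\bf Theorem 1.1.} {\it Let $n$ be sufficiently large.}

\smallskip
(i) {\it If $1\le k\le\sqrt n/10$, then}
$$h(n,k)\le 10k+1.$$

(ii) {\it If $500\sqrt n\le k\le n$, then
$$e^{k/50000}\le h(n,k)\le 2^{k+O(\log k)}.$$
The lower bound holds already for centrally symmetric polytopes.}

\bigskip
Our second theorem proves the conjecture in a range of codimensions which grows faster than any power of $\log n$.

\bigskip\noindent
{\bf Theorem 1.2.} {\it There is an absolute constant $c>0$ such that, for all sufficiently large $n$ and all $1\le k\le\exp(c\sqrt{\log n})$, every convex body $K$ in $\mathbb{E}^n$ satisfies}
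$$I_{n-k}(K)=2.$$

\medskip\noindent
{\bf Remark 1.1.} By (1.1) and Theorem 1.1, the conjecture is false for $500\sqrt n\le k\le n/2$, while for $k\le\sqrt n/10$ it holds up to a factor $O(k)$. We do not decide whether exactly two flats suffice for $k$ between $\exp(c\sqrt{\log n})$ and $500\sqrt n$. The classical case $l=0$ is not affected. No attempt has been made to optimize the constants.

\vspace{0.6cm}
\noindent
{\LARGE\bf 2. Tools from the Local Theory of Normed Spaces}

\bigskip\noindent
We write $|\cdot|$ for the Euclidean norm, $B_p^m$ for the unit ball of $\ell_p^m$, ${\bf e}_i$ for the standard basis vectors, and $\gamma_m$ for the standard Gaussian measure on $\mathbb{E}^m$. The upper bounds rest on five known results.

\bigskip\noindent
{\bf Lemma 2.1 (F. John \cite{John}).} {\it Suppose that $B_2^d$ is the ellipsoid of least volume containing an origin-symmetric convex body $C$. Then there are finitely many unit vectors ${\bf u}_i\in C$ and numbers $c_i>0$ such that $\sum c_i\,{\bf u}_i\otimes{\bf u}_i$ is the identity. In particular, $\sum c_i=d$.}

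\bigskip\noindent
{\bf Lemma 2.2 (D. A. Spielman and N. Srivastava \cite{SS}).} {\it Suppose that $\sum_{i=1}^M{\bf v}_i\otimes{\bf v}_i$ is the identity of $\mathbb{E}^d$. Then there is a set $\sigma$ of $\lfloor d/4\rfloor$ indices such that, for all real $a_i$,}
$$\Big|\sum_{i\in\sigma}a_i{\bf v}_i\Big|^2\ge\frac{d}{4M}\sum_{i\in\sigma}a_i^2.$$

\medskip\noindent
{\bf Lemma 2.3 (N. Alon and V. D. Milman \cite{AM}).} {\it There is an absolute constant $c_1>0$ such that every real normed space of sufficiently large dimension $d$ has a subspace which is $1.1$-isomorphic to $\ell_2^m$ or to $\ell_\infty^m$, for some $m\ge\exp(c_1\sqrt{\log d})$.}

\bigskip\noindent
{\bf Lemma 2.4 (V. D. Milman, see \cite[Chapter 2]{MS}).} {\it There is an absolute constant $c_2>0$ with the following property. If a closed subset $A$ of the unit sphere of $\mathbb{E}^m$ has normalized measure at least $1/2$, then some subspace of dimension $\lfloor c_2m\rfloor$ has all its unit vectors within distance $0.1$ of $A$.}

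\bigskip\noindent
{\bf Lemma 2.5 (Y. Gorodzha \cite[Theorem 2]{Gor}).} {\it As $k\to\infty$, uniformly over all convex bodies $W$ in $\mathbb{E}^k$,}
$$I_0(W)\le 2^k\big(k\log k+k\log\log k+O(k)\big).$$

\medskip
For the lower bound we need four standard inequalities. The last one is due to Z. \v{S}id\'ak \cite{Sid}, and the others can be found in \cite{AGM}.

\bigskip\noindent
{\bf Lemma 2.6.} (a) {\it An $n\times j$ matrix with independent standard Gaussian entries has expected operator norm at most $\sqrt n+\sqrt j$.}

(b) {\it A $1$-Lipschitz function of a standard Gaussian vector exceeds its mean by more than $s>0$ with probability at most $e^{-s^2/2}$.}

(c) {\it An origin-symmetric convex body $Q\subset\mathbb{E}^r$ and its polar satisfy}
$${\rm vol}(Q)\,{\rm vol}(Q^\circ)\le{\rm vol}(B_2^r)^2\le(2\pi e/r)^r.$$

(d) {\it The Gaussian measure of an intersection of finitely many origin-symmetric slabs is at least the product of their Gaussian measures.}

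\vspace{0.6cm}
\noindent
{\LARGE\bf 3. Proofs of the Theorems}

\bigskip\noindent
We begin by expressing illumination by a flat in terms of a projection.

\bigskip\noindent
{\bf Lemma 3.1.} {\it Let $\psi:\mathbb{E}^n\to\mathbb{E}^k$ be a surjective affine map, let ${\bf w}\notin\psi(K)$, and let ${\bf x}$ be a boundary point of $K$. Suppose that $\psi({\bf x})$ is either an interior point of $\psi(K)$, or a boundary point illuminated by ${\bf w}$. Then the flat $\psi^{-1}({\bf w})$ illuminates ${\bf x}$.}

\medskip\noindent
{\bf Proof.} The flat has codimension $k$ and misses $K$. In both cases there is $t>0$ such that $\psi({\bf x})+t(\psi({\bf x})-{\bf w})$ is interior to $\psi(K)$. This point equals $\psi({\bf y})$ for some ${\bf y}\in{\rm int}(K)$. Put ${\bf p}={\bf x}-({\bf y}-{\bf x})/t$. Then $\psi({\bf p})={\bf w}$ and ${\bf x}+t({\bf x}-{\bf p})={\bf y}$. \hfill{$\Box$}

\medskip
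The bodies in our theorems need not be symmetric. In order to apply Lemmas 2.1 and 2.3, we pass to the origin-symmetric convex body
$$\widehat K={\rm conv}\big((K\times\{1\})\cup(-K\times\{-1\})\big)\subset\mathbb{R}^{n+1}.$$
It goes back to C. A. Rogers and G. C. Shephard \cite{RS}, and J. Wang, F. Xue and C. Zong \cite{WXZ} used it to reduce a partition problem to symmetric bodies. Linear functionals on $\mathbb{R}^{n+1}$ correspond to affine functions $\varphi$ on $\mathbb{E}^n$, and the norm dual to that of $\widehat K$ is $\max_K|\varphi|$.

The next lemma is a form of the proportional Dvoretzky--Rogers factorization of J. Bourgain and S. J. Szarek \cite{BS}. The selection of contact points by restricted invertibility is due to R. Vershynin \cite{Ver}.

\bigskip\noindent
{\bf Lemma 3.2.} {\it Let $m=\lfloor(n+1)/4\rfloor$. There are points ${\bf x}_1,\ldots,{\bf x}_m\in K$ and affine functions $\varphi_1,\ldots,\varphi_m$ such that $\varphi_i({\bf x}_j)=\delta_{ij}$ and}
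$$\sum_{i=1}^m\varphi_i({\bf x})^2\le5,\qquad{\bf x}\in K.\eqno(3.1)$$

\medskip\noindent
{\bf Proof.} Put $d=n+1$, and give $\mathbb{R}^d$ the inner product whose unit ball is the ellipsoid of least volume containing $\widehat K$. Take the decomposition of Lemma 2.1, say with $M_0$ terms. Each ${\bf u}_i$ is an extreme point of $\widehat K$. After a change of sign, it therefore has the form $({\bf x}_i,1)$ with ${\bf x}_i\in K$.

Let $\delta=d/(4M_0)$ and split the $i$-th term into $\lceil c_i/\delta\rceil$ equal terms. The new decomposition has $M\le d/\delta+M_0=5d/(4\delta)$ terms, and its weights, again denoted by $c_i$, are at most $\delta$. Apply Lemma 2.2 to the vectors $\sqrt{c_i}\,{\bf u}_i$. After relabelling,
$$\Big|\sum_{i=1}^ma_i{\bf u}_i\Big|^2\ge\frac d{4M}\sum_{i=1}^m\frac{a_i^2}{c_i}\ge\frac15\sum_{i=1}^ma_i^2.\eqno(3.2)$$
In particular, ${\bf u}_1,\ldots,{\bf u}_m$ are linearly independent. Write the orthogonal projection of $({\bf x},1)$ onto their span as $\sum\varphi_i({\bf x}){\bf u}_i$. The functions $\varphi_i$ are affine and satisfy $\varphi_i({\bf x}_j)=\delta_{ij}$. For ${\bf x}\in K$ the projection has length at most $1$, so (3.2) gives (3.1). \hfill{$\Box$}

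\bigskip\noindent
{\bf Lemma 3.3.} {\it Let $n$ be sufficiently large and $1\le k\le\exp(\frac12c_1\sqrt{\log n})$. Then there are $q\in\{1,2\}$ and an affine map $\Psi:\mathbb{E}^n\to\mathbb{E}^{2k}$ such that}
$$0.8\,B_q^{2k}\subseteq\Psi(K)\subseteq B_q^{2k}.\eqno(3.3)$$

\medskip\noindent
{\bf Proof.} Apply Lemma 2.3 to the norm dual to that of $\widehat K$. We obtain $m\ge\exp(c_1\sqrt{\log n})$, $p\in\{2,\infty\}$ and an affine map $\Phi:\mathbb{E}^n\to\mathbb{E}^m$ such that $W=\Phi(K)$ satisfies
$$0.9\,\|{\bf a}\|_p\le\max_{{\bf w}\in W}|\langle{\bf a},{\bf w}\rangle|\le\|{\bf a}\|_p,\qquad{\bf a}\in\mathbb{E}^m.\eqno(3.4)$$
Since $n$ is large, we have $4k\le m$ and $2k\le\lfloor c_2m\rfloor$.

Suppose that $p=\infty$, so that $W\subseteq B_1^m$. By (3.4), for each $i$ some ${\bf w}_i\in W$ has $i$-th coordinate of absolute value at least $0.9$. Changing the signs of coordinates of $\Phi$, we may assume that this coordinate is positive. Then $\|{\bf w}_i-{\bf e}_i\|_1\le0.2$. Define
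$$S(t_1,\ldots,t_m)=(t_1-t_2,\ t_3-t_4,\ \ldots,\ t_{4k-1}-t_{4k}).$$
This map does not increase the $\ell_1$-norm. Hence $S(W)$ lies in $B_1^{2k}$ and contains a point within $\ell_1$-distance $0.2$ of each of $\pm{\bf e}_1,\ldots,\pm{\bf e}_{2k}$. Its support function at ${\bf a}$ is therefore at least $0.8\|{\bf a}\|_\infty$. Thus $\Psi=S\Phi$ satisfies (3.3) with $q=1$.

Suppose that $p=2$, so that $W\subseteq B_2^m$ and the support function $h_W$ is $1$-Lipschitz. Let $A$ be the set of unit vectors at which $h_W\ge0.9$. By (3.4), $A\cup(-A)$ is the whole sphere, so $A$ has measure at least $1/2$. Lemma 2.4 gives a subspace of dimension $2k$ on whose unit sphere $h_W\ge0.8$. If $S$ is the orthogonal projection onto this subspace, then $\Psi=S\Phi$ satisfies (3.3) with $q=2$. \hfill{$\Box$}

\medskip
The lower bound uses random polytopes of Gluskin type. The role of rank $\sqrt n$ for their projections is familiar from the work of S. J. Szarek and N. Tomczak-Jaegermann \cite{ST}. The volume estimate below follows the method of E. D. Gluskin \cite{Glu}; a closely related estimate, with an additional iterated logarithm, appears in \cite{GLMP}. In the next two lemmas $n$ is sufficiently large, and
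$$499\sqrt n\le r\le n,\qquad a=r/45000,\qquad N=\lfloor e^a\rfloor.$$

\medskip\noindent
{\bf Lemma 3.4.} {\it Suppose that $1\le m\le N$ and that ${\bf z}_1,\ldots,{\bf z}_m\in\mathbb{E}^r$ satisfy
$$|{\bf z}_j|^2\le9r\max\{n/j,\,1\}.\eqno(3.5)$$
Then}
$$\gamma_r\big({\rm conv}\{\pm{\bf z}_1,\ldots,\pm{\bf z}_m\}+B_2^r\big)\le e^{-r}.$$

\medskip\noindent
{\bf Proof.} Append the vectors $\sqrt r\,{\bf e}_1,\ldots,\sqrt r\,{\bf e}_r$ to the list. The longer list still satisfies (3.5), and it has at most $2e^a$ members. Let $Q$ be the convex hull of these vectors and their negatives. Since $B_2^r\subseteq Q$, it suffices to estimate $\gamma_r(2Q)$.

Put $t=r/50$. The body $tQ^\circ$ is the intersection of the slabs $\{{\bf y}:|\langle{\bf y},{\bf z}_j\rangle|\le t\}$. A standard normal variable has absolute value larger than $s$ with probability at most $e^{-s^2/2}$. So, by (3.5), the $j$-th slab has Gaussian measure at least $1-\exp(-a\min\{j/n,1\})$. Treating $j\le n$ and $j>n$ separately in Lemma 2.6(d), we find
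\begin{align*}
-\log\gamma_r(tQ^\circ)&\le\int_0^\infty-\log(1-e^{-as/n})\,ds+2e^a\cdot2e^{-a}\\
&=\frac{\pi^2n}{6a}+4\le\frac{90000\,n}{r}+4\le r.
\end{align*}
The Gaussian density is at most $(2\pi)^{-r/2}$. Hence ${\rm vol}(Q^\circ)\ge(2\pi)^{r/2}(et)^{-r}$, and Lemma 2.6(c) gives
$$\gamma_r(2Q)\le(2\pi)^{-r/2}\,2^r\,{\rm vol}(Q)\le\Big(\frac{2e^2t}{r}\Big)^r=\Big(\frac{e^2}{25}\Big)^r\le e^{-r}.$$
This is the required bound. \hfill{$\Box$}

\medskip
Let $\mathcal{T}$ denote the set of $r\times n$ matrices with orthonormal rows.

\bigskip\noindent
{\bf Lemma 3.5.} {\it There are points ${\bf g}_1,\ldots,{\bf g}_N$ spanning $\mathbb{E}^n$ such that the polytope $P={\rm conv}\{\pm{\bf g}_1,\ldots,\pm{\bf g}_N\}$ has the following property. For every $T\in\mathcal{T}$, fewer than $n^2$ indices $i$ satisfy $T{\bf g}_i\in{\rm int}(TP)$.}

\medskip\noindent
{\bf Proof.} Choose the ${\bf g}_i$ independently according to $\gamma_n$. As $N>n^2$, they span $\mathbb{E}^n$ almost surely.

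Call a set $U$ of indices {\it regular} if
$$\Big(\sum_{i\in R}|T{\bf g}_i|^2\Big)^{1/2}\le\sqrt{nr}+2\sqrt{r\,|R|}\eqno(3.6)$$
for all nonempty $R\subseteq U$ and all $T\in\mathcal{T}$. Fix $R$ with $|R|=j$, and let $G$ be the matrix with columns ${\bf g}_i$, $i\in R$. The supremum over $T$ of the left side of (3.6) is a $1$-Lipschitz function of the entries of $G$. It is at most $\sqrt r$ times the operator norm of $G$. By Lemma 2.6(a) and (b), it exceeds the right side with probability at most $e^{-jr/2}$. Therefore the full index set fails to be regular with probability at most
$$\sum_{j\ge1}N^je^{-jr/2}=o(1).\eqno(3.7)$$

Suppose that $U$ is regular and $T\in\mathcal{T}$. Arrange the vectors $T{\bf g}_i$, $i\in U$, by decreasing length. Applying (3.6) to the first $j$ of them shows that they satisfy (3.5). Moreover, taking $R=\{i\}$ and a matrix whose row space contains ${\bf g}_i$ gives
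$$|{\bf g}_i|\le3n,\qquad i\in U.\eqno(3.8)$$

Fix a $1/(6n)$-net $\mathcal{N}\subset\mathcal{T}$ in the operator norm. The usual comparison of volumes allows $|\mathcal{N}|\le(13n)^{nr}$. For a set $J$ of $n^2$ indices, put $P_J={\rm conv}\{\pm{\bf g}_i:i\notin J\}$. For $T'\in\mathcal{N}$, let $E(J,T')$ be the event that the complement of $J$ is regular and
$$T'{\bf g}_i\in T'P_J+B_2^r\quad\mbox{for all }i\in J.\eqno(3.9)$$
Condition on the points with indices outside $J$. The vectors $T'{\bf g}_i$, $i\in J$, remain independent with law $\gamma_r$. By Lemma 3.4, the event $E(J,T')$ has probability at most $e^{-rn^2}$. The probability that any of these events occurs is thus at most
$$N^{n^2}(13n)^{nr}e^{-rn^2}\le\exp\big(r(n\log(13n)-n^2/2)\big)=o(1).\eqno(3.10)$$

By (3.7) and (3.10), we can choose spanning points for which the full index set is regular and no event $E(J,T')$ occurs. Assume that $T{\bf g}_i\in{\rm int}(TP)$ for some $T\in\mathcal{T}$ and all $i$ in a set $J$ of size $n^2$. None of the points $\pm T{\bf g}_i$, $i\in J$, is then a vertex of $TP$, so $TP=TP_J$. For each $i\in J$ choose ${\bf y}_i\in P_J$ with $T{\bf y}_i=T{\bf g}_i$, and let $T'\in\mathcal{N}$ be within $1/(6n)$ of $T$. By (3.8),
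$$|T'{\bf g}_i-T'{\bf y}_i|=|(T'-T)({\bf g}_i-{\bf y}_i)|\le1.$$
Hence (3.9) holds and $E(J,T')$ occurs, a contradiction. \hfill{$\Box$}

\bigskip\noindent
{\bf Proof of Theorem 1.1.} (i) Let $K$ be any convex body. Since $k\le\sqrt n/10$, we have $2k(10k+1)\le22k^2\le n/4$. So, among the indices in Lemma 3.2, we can select $10k+1$ disjoint blocks of size $2k$. To the $s$-th block $\{i_1,\ldots,i_{2k}\}$ we associate the affine map
$$\psi_s=(\varphi_{i_1}-\varphi_{i_2},\ \ldots,\ \varphi_{i_{2k-1}}-\varphi_{i_{2k}}).$$
It sends ${\bf x}_{i_1},\ldots,{\bf x}_{i_{2k}}$ to the points $\pm{\bf e}_1,\ldots,\pm{\bf e}_k$. Hence it is surjective and $B_1^k\subseteq\psi_s(K)$.

Let ${\bf x}\in K$. By (3.1), the sum of $\varphi_i({\bf x})^2$ over some block, say the $s$-th, is at most $5/(10k+1)$. The Cauchy--Schwarz inequality gives
$$\|\psi_s({\bf x})\|_1\le\Big(\frac{10k}{10k+1}\Big)^{1/2}<1.$$
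Thus $\psi_s({\bf x})$ is interior to $\psi_s(K)$. For each $s$ choose a point ${\bf w}_s\notin\psi_s(K)$. By Lemma 3.1, the $10k+1$ flats $\psi_s^{-1}({\bf w}_s)$ illuminate $K$.

\smallskip
(ii) If $\psi$ is any surjective affine map onto $\mathbb{E}^k$, Lemma 3.1 gives $I_{n-k}(K)\le I_0(\psi(K))$. The upper bound now follows from Lemma 2.5.

For the lower bound, put $r=k-1$ and take the polytope $P$ of Lemma 3.5. Suppose that flats $L_1,\ldots,L_b$ of codimension $k$ illuminate $P$. The flat $L_s$ misses the origin, so its linear span is the kernel of some $T_s\in\mathcal{T}$. If ${\bf p}\in L_s$ illuminates ${\bf g}_i$, then for some $t>0$
$$(1+t)T_s{\bf g}_i=T_s\big({\bf g}_i+t({\bf g}_i-{\bf p})\big)\in{\rm int}(T_sP).$$
Since $T_sP$ contains the origin, it follows that $T_s{\bf g}_i\in{\rm int}(T_sP)$. If ${\bf g}_i$ is an interior point of $P$, the same inclusion holds for every $s$. So each of the $N$ indices satisfies this inclusion for some $s$, whereas each $s$ accounts for fewer than $n^2$ indices. Consequently
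$$b\ge\frac{\lfloor e^{(k-1)/45000}\rfloor}{n^2}\ge e^{k/50000},$$
because $k\ge500\sqrt n$ and $n$ is large. \hfill{$\Box$}

\bigskip\noindent
{\bf Proof of Theorem 1.2.} Let $c=c_1/2$, and write the map of Lemma 3.3 as $\Psi=(\psi_1,\psi_2)$, where $\psi_1$ and $\psi_2$ take values in $\mathbb{E}^k$. By (3.3), both $\psi_1(K)$ and $\psi_2(K)$ contain $0.8B_q^k$, and every ${\bf x}\in K$ satisfies
$$\|\psi_1({\bf x})\|_q^q+\|\psi_2({\bf x})\|_q^q\le1.$$
For at least one $s$ we therefore have $\|\psi_s({\bf x})\|_q\le2^{-1/q}<0.8$, so that $\psi_s({\bf x})$ is interior to $\psi_s(K)$. Lemma 3.1 gives $I_{n-k}(K)\le2$. The reverse inequality holds for every convex body \cite{Bez}. \hfill{$\Box$}

\end{document}
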